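\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}\newcommand{\TT}{\mathbb T}
\renewcommand{\P}{\mathcal P}\newcommand{\Sc}{\mathcal S}\newcommand{\Ec}{\mathcal E}
\newcommand{\tk}{\mathfrak t}
\newtheorem{theo}{Theorem}[section]\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}\newtheorem{expl}[theo]{Example}

\begin{document}
\title[Homological types of tropical curves]{Tropical curves through points in abelian surfaces: homological types and Ramanujan's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The class of a tropical curve in an abelian surface factors through the first homology group of the curve. We prove that the refined count of genus $g$ curves through $g$ points with a prescribed factorization is an invariant, on every tropical abelian surface, and we compute all these invariants. In genus $4$ some of them are new, and Ramanujan's function $\tau$ appears in their values. Our counts include curves with four-valent cut vertices. We determine exactly for which classes and genera these can be left out, which corrects an invariance theorem of T.~Blomme.
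\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

\paragraph{\it Curves in tropical tori.}
Let $\TT A=N_\RR/\Lambda$ be a tropical torus of dimension $2$. A tropical curve in $\TT A$ has a class $C\in\Lambda\otimes N$. We say that $C$ has type $(d,dn)$ if these are its elementary divisors. Curves of genus $g$ move in families of dimension $g$, so one counts those through a configuration $\P$ of $g$ points. The complex problem was solved for primitive classes by J.~Bryan and N.~Leung \cite{BL}, and T.~Nishinou \cite{Nis} related it to the tropical one.

\paragraph{\it Refined invariants.}
T.~Blomme \cite{B1} counts trivalent curves with the multiplicity of F.~Block and L.~G\"ottsche \cite{BG}, fixing the gcd $k$ of the edge weights. His main theorems assert that this count $BG_{g,C,k}(\TT A,\P)$ depends neither on $\P$ nor on $\TT A$, if both are generic. The planar analogue is due to I.~Itenberg and G.~Mikhalkin \cite{IM}. A multiple cover formula for these counts is given in \cite{B3}; see also \cite{B4}. Its Gromov--Witten counterpart is proved in \cite{BC}, and the coefficients of the refined counts are studied in \cite{BM}.

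\paragraph{\it Cut vertices.}
The dimension count of \cite[Section 3.3]{B1} overlooks four-valent vertices that disconnect the curve. We call them \emph{hinges}. They impose no condition on the points, and in non-primitive classes they occur even on generic tori. We give a hinge with slopes $\pm u,\pm v$ the multiplicity $[\,|\det(u,v)|\,]_q^2$. This is the multiplicity of its smoothings, which appear in \cite[Section 5.3]{B1}.

\subsection{Results}

\subsubsection{Finer invariants}
Put $M=N^*$. The slopes of a curve $h:\Gamma\to\TT A$ factor its class as $M\to H_1(\Gamma,\ZZ)\to\Lambda$. The \emph{homological type} of the curve is the isomorphism class of this factorization. It determines the genus, the class and the gcd.

\begin{theom}[\ref{thm-inv} and \ref{thm-val}]
The refined count of curves of a given homological type through a generic configuration, hinges included, depends neither on the configuration nor on the torus, generic or not. It is given by explicit finite sums in every class and genus.
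\end{theom}

Summing over the types gives the formula stated in \cite{B3}, which is therefore valid for the completed count. For $g\ne4$ this sum determines the individual invariants. In genus $4$ a curve carries in addition a determinant $\pm c$, a unit modulo a divisor of the class. We can then weight the curve by $\chi(c)$, for an even primitive Dirichlet character $\chi$ of conductor $m>1$.

\begin{theom}[\ref{thm-tau}]
The $\chi$-weighted refined count of genus $4$ curves in a class of type $(m,mn)$ is never zero. Its value at $q=1$ is $\gamma_\chi\tau(n)$, where $\tau$ is Ramanujan's function and $\gamma_\chi$ does not depend on $n$.
\end{theom}

For the Legendre symbol modulo $5$ this value is $774144\,\tau(n)$.

\subsubsection{Trivalent curves}
We also find the exact range of validity of the statement of \cite{B1}.

\begin{theom}[\ref{thm-simple}]
Let $C/k$ have type $(e,en)$. The count $BG_{g,C,k}(\TT A,\P)$ of trivalent curves fails to be independent of the generic pair $(\TT A,\P)$ if and only if
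\[e\ge2,\qquad (e,n)\neq(2,1),\qquad 4\le g\le\big((e-1)^2+1\big)n+2.\]
\end{theom}

In this range the count depends on $\P$ on some generic torus. We do not decide whether it does so on each of them.

\subsection{Plan of the paper}
\begin{itemize}[label=-]
\item Section 2 classifies homological types and computes dimensions.
\item Section 3 defines the counts and states the theorems.
\item Section 4 contains the proofs, and Section 5 two examples.
\end{itemize}

\section{Tropical curves in abelian surfaces}

\subsection{Tori, classes and curves}
Let $N=\ZZ e_x\oplus\ZZ e_y$, with determinant $u\wedge v$, and let $\Lambda=\ZZ\lambda_1\oplus\ZZ\lambda_2$. A tropical torus $\TT A=N_\RR/S\Lambda$ is given by a lattice embedding $S:\Lambda\to N_\RR$. For $C'=\sum\lambda'_i\otimes n_i\in\Lambda\otimes N$ put $\sigma_S(C')=\sum n_i\wedge S\lambda'_i$. This number vanishes exactly when $(S\otimes1)C'$ is symmetric.

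Fix $g\geq2$ and a class $C\in\Lambda\otimes N=\mathrm{Hom}(M,\Lambda)$ of type $(d,dn)$, with $d,n\geq1$. Put $|C|=d^2n$. The tori that concern us form the convex cone
\[\Sc_C=\{S:\ Q_S=(S\otimes1)C\text{ is symmetric positive definite}\}.\]
If $C'$ is not proportional to $C$, then $S\mapsto\sigma_S(C')$ is a non-zero linear form on $\Sc_C$. A torus is \emph{generic} if none of these forms vanishes on it. Generic tori are dense.

\begin{defi}
A \emph{curve} is a map $h:\Gamma\to\TT A$ from a compact connected metric graph, affine with slope $v_e\in N\setminus\{0\}$ on each edge, such that the outgoing slopes at each vertex add up to $0$ and span $N_\RR$. Its genus is the rank of $H=H_1(\Gamma,\ZZ)$.
\end{defi}

The trivalent curves are the irreducible simple curves of \cite{B1}. Let $\xi:M\to H$ send $\varphi$ to $\sum\varphi(v_e)e$. The class of the curve is $C=h_*\xi$. If $|e|$ denotes the length of $e$, then
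\begin{equation}\label{eq-Q}
Q_S=\sum_e|e|\,v_e\otimes v_e.
\end{equation}
The \emph{combinatorial type} consists of the graph, the slopes and $h_*$.

\begin{lem}\label{lem-finite}
For $S$ in a compact subset of $\Sc_C$, curves of class $C$ and genus at most $g$ have bounded edge lengths and finitely many combinatorial types.
\end{lem}
\begin{proof}
By \eqref{eq-Q}, $\sum|e|\,\|v_e\|^2$ is bounded. This bounds the lengths of the edges and of their images, so there are finitely many choices for the graph and for $h_*$. Pull the curve back to $N_\RR$. Averaging over radii, we find around any point a circle of radius less than $1$ for which the sum of $\|v_e\|$ over the crossings is uniformly bounded. Inside this circle the flow $\varphi(v_e)$ has no directed cycle, because $\varphi\circ h$ increases along it. So its value on an edge is at most the total inflow, and the slopes are bounded.
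\end{proof}

\subsection{Homological types}
A \emph{homological type} $\tk$ of genus $g$ and class $C$ is a factorization $M\xrightarrow{\xi}H\xrightarrow{h_*}\Lambda$ of $C$ through a lattice of rank $g$, up to isomorphism of $H$. Put $\Lambda'=h_*H$ and $N'=\xi^T(H^*)$; for a curve, $N'$ is generated by the slopes. Write $i=[\Lambda:\Lambda']$ and $j=[N:N']$. The type is \emph{full} if $i=j=1$.

The class $C$ lies in $\Lambda'\otimes N'$. Seen in this group it is a class $C'$ with $|C'|=|C|/ij$. Giving $\tk$ amounts to giving such a pair $(\Lambda',N')$ and a full type $\tk'$ of class $C'$.

A full type yields a surjection $H/M\simeq\ZZ^{g-2}\to K=\Lambda/C(M)$, and is recovered from it as $H=\Lambda\times_K\ZZ^{g-2}$. Surjections $\ZZ^r\to K$ modulo $GL_r(\ZZ)$ are classified in \cite{DG,O}. Let $r_0$ be the least number of generators of $K$. There is one class if $r>r_0$ or $K=0$. If $r=r_0\geq1$, the classes correspond to the generators of $\bigwedge^rK$ up to sign. So there is at most one full type, with two exceptions:
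\begin{itemize}[label=-]
\item for $g=3$ and $d=1$, full types are indexed by $(\ZZ/n)^\times/\pm1$;
\item for $g=4$, they are indexed by $\pm c\in(\ZZ/d)^\times/\pm1$.
\end{itemize}

Let $g=4$, and let $\xi_x,\xi_y\in H$ and $h_1,h_2\in H^*$ be the components of $\xi$ and $h_*$. An orientation of $H$ gives an isomorphism $\star:\bigwedge^2H\to\bigwedge^2H^*$. From now on $\chi$ is an even primitive Dirichlet character of conductor $m>1$. For any type of genus $4$, let $\chi(\tk)$ be the sum of $\chi(c)$ over the $c\in(\ZZ/m)^\times$ such that
\begin{equation}\label{eq-star}
h_1\wedge h_2\equiv c\,\star(\xi_x\wedge\xi_y)\pmod m.
\end{equation}
If $\tk$ is the full type $\pm c$, we complete $\xi_x,\xi_y$ to a basis and find $\chi(\tk)=\chi(c)$ when $m|d$, and $\chi(\tk)=0$ otherwise. We use primitivity in the following form:
\begin{equation}\label{eq-prim}
\sum_c\chi(c)f(c)=0\quad\text{if $f(c)$ depends only on $c$ modulo $m/p$, for a prime $p|m$.}
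\end{equation}
The two wedge products in \eqref{eq-star} have divisibilities $i$ and $j$. Hence $\chi(\tk)=\chi(i)\bar\chi(j)\chi(\tk')$ in general; when $j$ is not prime to $m$, both sides vanish by \eqref{eq-prim}.

\subsection{Dimension of the moduli space}
The \emph{branches} at a vertex $V$ are the components of $\Gamma\setminus V$. The slopes going from $V$ into a branch $B$ add up to $0$. So $B$ receives at least two half-edges and has a class $C_B$. The \emph{excess} of $V$ is
\[\mathrm{ex}(V)=\mathrm{val}(V)-\#\{\text{branches at }V\}-2\ \geq0.\]
It is $0$ exactly when $V$ is trivalent or is a \emph{hinge}, that is, has two branches with slopes $\pm u$ and $\pm v$. A curve is \emph{quasi-simple} if all its vertices have excess $0$.

\begin{prop}\label{prop-dim}
In a fixed torus, the deformation space of a combinatorial type is $T=\bigcap_VT_V\subset H_\RR$, where $T_V$ has codimension $\mathrm{ex}(V)$. Its dimension is at most the genus, with equality exactly for quasi-simple curves.
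\end{prop}
\begin{proof}
Displacements $\eta_V$ of the vertices preserve the slopes if and only if $\gamma(e)=v_e\wedge\eta_V$ is the same at both ends of each edge. Then $\gamma$ is a cycle by balancing, and it determines the $\eta_V$. Let $T_V$ consist of the cycles that have the form $v_e\wedge\eta$ on the half-edges at $V$. The restrictions of cycles to these half-edges are all the families with sum zero on each branch. They form a space of dimension $\mathrm{ex}(V)+2$, in which the families $(v_e\wedge\eta)$ form a plane.
\end{proof}

\section{Enumerative problem and counts}

\subsection{Enumerative problem}
Let $\P=(p_1,\dots,p_g)$ consist of distinct points. A curve through $\P$ is a curve with marks $o_i\in\Gamma$ such that $h(o_i)=p_i$, taken up to isomorphism. Each of the finitely many combinatorial types of marked curves of class $C$ and genus at most $g$ sweeps out a polyhedral set in $\TT A^g$. We call $\P$ \emph{generic} (resp.\ \emph{subgeneric}) for $S$ if it avoids the closures of those of codimension at least $1$ (resp.\ $2$). Subgeneric configurations form a connected open set.

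Let $\P$ be generic. By Proposition \ref{prop-dim}, the curves of genus at most $g$ through $\P$ are quasi-simple of genus $g$. Their marks are interior to edges $e_i$, and $\gamma\mapsto(\gamma(e_i))$ is bijective on $H_\RR$. So the complement of the marks is a tree, and there are finitely many such curves. We call them \emph{solutions}. Conversely, any quasi-simple curve of genus $g$ can be marked and deformed into a solution for some generic $\P$.

Write $[a]=[a]_q=(q^{a/2}-q^{-a/2})/(q^{1/2}-q^{-1/2})$. If $u,v$ are non-parallel slopes at $V$, put $m_V=|u\wedge v|$. We set
\[m_\Gamma^q=\prod_{V\text{ trivalent}}[m_V]\prod_{V\text{ hinge}}[m_V]^2,\qquad B_\tk(\TT A,\P)=\sum_{\text{solutions of type }\tk}m^q_\Gamma.\]
The multiplicity is a product of $2g-2$ quantum integers. The count $BG_{g,C,k}(\TT A,\P)$ of \cite{B1} is the sum of $m_\Gamma^q$ over the trivalent solutions of gcd $k$.

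\subsection{Statement of the results}

\begin{theo}\label{thm-inv}
The count $B_\tk=B_\tk(\TT A,\P)$ is the same for all $S\in\Sc_C$ and all $\P$ generic for $S$.
\end{theo}

Put $B_{g,C}=\sum_\tk B_\tk$ and, in genus $4$, $B^\chi_C=\sum_\tk\chi(\tk)B_\tk$. Let $F_{g,C}$ and $F_C^\chi$ be the same sums restricted to full types. Define $b_{g,n}(q)$ by
\[\sum_nb_{g,n}y^n=g\Big(\sum_{a,l\geq1}l\,[a]^2y^{al}\Big)^{g-1}.\]
Let $\Ec(k)$ be the set of pairs $a,l\in\ZZ_{>0}^2$ with $a_1l_1+a_2l_2=k$. Write $a^\perp=(a_2,-a_1)$, and let $\chi(a,l)$ be the sum of $\chi(c)$ over the units $c$ with $l\equiv ca^\perp\bmod m$. For $(w,\nu)\in\Ec(m)$ put
\[w_3=w_1+w_2,\qquad\nu_0=\min(\nu_1,\nu_2),\qquad\rho=w_3\nu_0\nu_1\nu_2-\tfrac12m\nu_0^2.\]
Finally, set
\begin{multline}\label{eq-bchi}
b_n^\chi=12\sum_{(a,l)\in\Ec(mn)}\ \sum_{(w,\nu)\in\Ec(m)}\chi(a,l)\chi(w,\nu)\Big(\rho\,l_1^2l_2^2\prod_{r\le2,\ s\le3}[a_rw_s]\\
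+2w_1\nu_1^2\nu_2\,l_1^3l_2\,[a_1w_1]^2[a_1w_2]^2[a_2w_1]^2\Big).
\end{multline}

\begin{theo}\label{thm-val}
The invariants are computed as follows.
\begin{enumerate}[label=(\roman*)]
\item $B_{g,C}=\sum_{k|d}(k[k])^{2g-2}\,b_{g,|C|/k^2}(q^k)$.
\item $B^\chi_C=\sum_{k:\,km|d}(k[k])^6\,b^\chi_{|C|/(km)^2}(q^k)$.
\item $B_\tk=i^{g-1}[j]^{2g-2}B_{\tk'}(q^j)$. In particular $F_{g,C}$ and $F^\chi_C$ are determined by induction on $|C|$ from
\begin{align*}
B_{g,C}&=\sum_{\Lambda'\otimes N'\ni C}i^{g-1}[j]^{2g-2}F_{g,C'}(q^j),\\
B^\chi_C&=\sum_{\Lambda'\otimes N'\ni C}\chi(i)\bar\chi(j)\,i^3[j]^6F^\chi_{C'}(q^j).
\end{align*}
\item For $g\neq4$ or $d\le2$, the full types share $F_{g,C}$ equally. For $g=4$ and $d\geq3$, the full type $\pm c$ has invariant
\[B_{\pm c}=\frac2{\phi(d)}\Big(F_{4,C}+\sum_\chi\bar\chi(c)F_C^\chi\Big),\]
where $\phi$ is Euler's function and the conductor of $\chi$ divides $d$.
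\end{enumerate}
\end{theo}

\begin{theo}\label{thm-tau}
Let $g=4$.
\begin{enumerate}[label=(\roman*)]
\item For all $\chi$ and $n$ we have $b_n^\chi\ne0$ and $b_n^\chi(1)=b_1^\chi(1)\,\tau(n)$.
\item Suppose that there are several full types, that is, $d\notin\{1,2,3,4,6\}$. Then their invariants are not all equal. The coefficient of $q^{|C|-1}$ in $(q^{1/2}-q^{-1/2})^6B_{\pm c}$ is the same for all $c\neq\pm1$, and it is smaller by $24$ for $c=\pm1$.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm-simple}
Let $k|d$ and $e=d/k$. If $e\geq2$, $(e,n)\neq(2,1)$ and $4\le g\le((e-1)^2+1)n+2$, there is a generic torus on which $BG_{g,C,k}(\TT A,\P)$ depends on the generic configuration $\P$. In every other case it is the same for all generic $\TT A$ and $\P$.
\end{theo}

\section{Proof of the results}

\subsection{Independence of the points and of the surface}\label{sec-inv}
Let $\Delta=(v_1,\dots,v_r)$ be non-zero vectors of $N$ that span $N_\RR$ and have sum $0$. Let $\mu\in\RR^r$ have sum $0$. A \emph{local curve} is a tree in $N_\RR$, with edges and vertices as in the definition of a curve, whose $k$-th end has slope $v_k$ and lies on the line $v_k\wedge x=\mu_k$.

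The \emph{moment} of an edge is the value of $v_e\wedge x$ on it. Outgoing moments at a vertex add up to $0$ (the Menelaus relation of \cite{Mi}). So for a given tree, all moments and all positions of vertices are linear functions of $\mu$. A \emph{cross} is a vertex with slopes $\pm u,\pm v$, and we weight it like a hinge. For generic $\mu$ the next lemma is the known planar invariance \cite{IM,Mi}.

\begin{lem}\label{lem-local}
The refined count of local curves has the same value $\theta_\Delta$ for all $\mu$ whose local curves have only trivalent vertices and crosses. If $\Delta$ is a triple or a cross, every $\mu$ has exactly one local curve.
\end{lem}
\begin{proof}
The case $r=3$ is clear. Let $r=4$ and $\mathcal D=\sum\mu_k\,v_i\wedge v_j$, summed over the cyclic permutations $(i,j,k)$ of $(1,2,3)$. This is a coordinate on the space of $\mu$ modulo translations. On the tree that separates $i,j$ from $k,4$ by an edge $e$, we have $\mathcal D=|e|(v_i\wedge v_j)(v_k\wedge v_4)$. The identity $\sum[v_i\wedge v_j][v_k\wedge v_4]=0$ says that the counts for $\mathcal D>0$ and $\mathcal D<0$ agree. For a cross there is one tree for each sign, with the weight of the cross, and the cross itself for $\mathcal D=0$.

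Let $r$ be arbitrary. The local curves for $\mu'$ close to $\mu$ are obtained from those for $\mu$ by replacing each vertex with a small local curve, whose moments are fixed by $\mu'$. Outside codimension $2$, all vertices have valency at most $4$. So the count is the same for all generic $\mu$. The same replacement extends this to those $\mu$ for which crosses occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inv}]
Let $\P_0$ be subgeneric for $S_0$. We show that the count is constant for $(S,\P)$ near $(S_0,\P_0)$ with $\P$ generic for $S$. This suffices, since the set of subgeneric configurations and $\Sc_C$ are connected.

\emph{Limits.} Take a sequence of solutions with $(S,\P)\to(S_0,\P_0)$. By Lemma \ref{lem-finite}, after extraction the combinatorial type is constant and the lengths and positions converge. Contract the edges whose length tends to $0$.

The result $\Gamma_0$ is a curve. Indeed, a contracted connected subgraph $G$ lifts to $N_\RR$. If a non-zero $\varphi\in M$ vanished on all slopes leaving $G$, then $\varphi\circ h$ would be harmonic on $G$, hence constant. The slopes at a vertex of $G$ would then not span $N_\RR$.

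No cycle is contracted. Otherwise, since every cycle carries a mark, $\Gamma_0$ would have genus less than $g$ and a mark at a vertex, which is a condition of codimension at least $2$. So $\Gamma_0$ has the same homological type as the solutions. By Proposition \ref{prop-dim} it is of one of two kinds:
\begin{enumerate}[label=(\alph*)]
\item no mark is a vertex, and the complement of the marks is a tree;
\item $\Gamma_0$ is quasi-simple and exactly one mark, say $o_1$, is a vertex. The complement of the other marks is connected, with a single cycle $Z$, which contains $o_1$.
\end{enumerate}
Call \emph{central} the genus $g$ curves through $\P_0$ of these two kinds. They are rigid, hence finite in number, and they have no automorphisms. It remains to count the solutions close to each of them.

\emph{Kind (a).} Cut $\Gamma_0$ at the marks and lift the tree to $N_\RR$. The mark $o_i$ gives two ends of slopes $-n_i$ and $n_i$. They must pass through points $\tilde p_i$ and $\tilde p_i+S\lambda'_i$, where $C=\sum\lambda'_i\otimes n_i$. The moments of all the ends add up to $\sigma_S(C)=0$. So they determine a moment for every edge, linear in $(S,\tilde\P)$. We record that
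\begin{equation}\label{eq-branch}
\text{the moments of the edges going from $V$ into a branch $B$ add up to }\sigma_S(C_B).
\end{equation}
Curves through $\P$ close to $\Gamma_0$ correspond to independent choices of a local curve with these moments at each vertex $V$. Let $\Delta_V$ be the slopes at $V$. If every vertex has a local curve, then each local curve is part of a solution, so it has only trivalent vertices and crosses. By Lemma \ref{lem-local} the count is $\prod_V\theta_{\Delta_V}$. If some $V$ has no local curve, then $\theta_{\Delta_V}=0$ and the same formula holds.

\emph{Kind (b).} Move the first mark into an edge of $Z$ and apply the previous description. The curves close to $\Gamma_0$ through $p_2,\dots,p_g$ form a family $\Gamma(t)$ of constant multiplicity, where $t$ is added to the moments along $Z$. A solution must have its first mark on $Z$. Near the vertex $o_1$, the cycle $Z\subset\Gamma(t)$ is the translate by $t\eta$ of a broken line whose slopes satisfy $v\wedge\eta=1$. These translates partition the plane, so exactly one contains $p_1$.
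\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-val} (iii) and (iv)]
A curve of type $\tk$ lifts to $N_\RR/S\Lambda'$, uniquely once a lift of $p_1$ is fixed. The other points have $i^{g-1}$ lifts. With $N'$ as integral structure, the lifted curve has type $\tk'$ and each $m_V$ is divided by $j$. As $[ja]_q=[j]_q[a]_{q^j}$, this gives (iii).

For $g=3$ and $d=1$, the automorphisms of $\Lambda$ preserving $C(M)$ act on $K=\ZZ/n$ through all the units. Each of them, with the induced automorphism of $M$, fixes $C$ and carries solutions in one torus to solutions in another. By Theorem \ref{thm-inv} the full types have equal invariants. For $g=4$, (iv) is Fourier inversion on $(\ZZ/d)^\times/\pm1$.
\end{proof}

\subsection{Pearl diagrams}

\begin{lem}\label{lem-prod}
In $\RR^2/\ZZ^2$, a quasi-simple curve of genus $g$ and class $\lambda_1\otimes e_x+n\lambda_2\otimes e_y$ is a horizontal circle of weight $1$ with $g-1$ vertical loops attached. Their weights $a_i$ and winding numbers $l_i$ satisfy $\sum a_il_i=n$. Consequently $B_{g,C}=b_{g,|C|}$ for primitive $C$.
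\end{lem}
\begin{proof}
The first projection has degree $1$, so the non-vertical edges form a section, which contains all the vertices. The vertical edges are therefore loops. So the section has constant slope, equal to $e_x$ in view of the class. In a solution, one of the $g$ marks lies on the section and one lies on each loop. A loop has $l_i$ positions for its mark and contributes $[a_i]^2$.
\end{proof}

For other classes we use the pearl diagrams of \cite{B3}, together with the idea, from the same paper, of comparing classes that have the same diagrams. For $t\in\ZZ$ take
\[C=(d_1\lambda_1-t\lambda_2)\otimes e_x+d_2\lambda_2\otimes e_y,\qquad S\lambda_1=(L,t/d_1),\quad S\lambda_2=(0,1).\]
This class has divisibility $\gcd(d_1,d_2,t)$ and $|C|=d_1d_2$. We have $Q_S=\mathrm{diag}(d_1L,d_2)$, and a curve covers $\RR/L\ZZ$ with degree $d_1$. Choose $L$ large and generic points $p_i=(x_i,y_i)$ with $0<x_i<L$, such that $0,x_1,\dots,x_g$ are more than $2d_1d_2$ apart in $\RR/L\ZZ$.

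By \eqref{eq-Q}, the non-horizontal edges of a solution have total length at most $d_2$, hence horizontal extent at most $d_1d_2$. They form the support of the cycle $\xi_y$. So a component of this support has no bridge and at most one mark, while each of its cycles has a mark. It is thus a circle with one mark $o_i$, called a \emph{pearl}. A pearl has constant vertical slope $a_i>0$ and homology class $l_i\lambda_2$. Every vertex lies on a pearl.

Contracting the pearls gives a \emph{diagram} $D$, which consists of:
\begin{itemize}[label=-]
\item a connected oriented graph with vertex set $I\subset\{1,\dots,g\}$ and $g-1$ edges, those outside a spanning tree being labelled bijectively by the complement of $I$;
\item a map to $\RR/L\ZZ$, increasing on edges, that sends the vertex $i$ to $x_i$ and a chosen point of the edge labelled $k$ to $x_k$;
\item positive integers $a_i,l_i$ with $\sum a_il_i=d_2$;
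\item positive weights $w_e$ forming a cycle $w\in H_1(D)$ with $\nu(w)=d_1$, where the cochain $\nu$ counts passages over $0$.
\end{itemize}
The set of diagrams does not depend on $t$. Let $\delta_D$ be the gcd of all the $l_i$ and $w_e$.

To recover a curve we must attach each of the $2g-2$ half-edges $f$ to its pearl $i$. Say that it is attached at height $y_i+l_i\theta_f$, with $\theta_f\in\RR/\ZZ$. Let $\omega_f=w_e$ if $f$ is the tail of $e$, and $\omega_f=-w_e$ if it is the head. Along the pearl, the horizontal slope has mean $0$ and jumps by $-\omega_f$ at $f$. This determines it and bounds it by $d_1$. It is an integer if and only if
\[P_i:=\sum_{f\text{ at }i}\omega_f\theta_f\in\ZZ.\]
Subdivide each labelled edge at its chosen point, to which we give the height $y_k$. An edge $e$ can then be drawn horizontally if and only if
\[E_e:=(\text{height of the head})-(\text{height of the tail})+\nu(e)\,t/d_1\in\ZZ.\]
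Every solution of these $2g-1$ congruences gives a genus $g$ curve through $\P$, the spacing of the $x_i$ ensuring positive lengths. This curve is quasi-simple because $\P$ is generic. Its multiplicity is $\prod_f[a_i|\omega_f|]$, even when two half-edges meet to form a hinge.

Let $\Phi$ be the integer matrix of the linear part of $\theta\mapsto(P,E)$. It is injective. Indeed, a vector of its kernel vanishes on the labelled edges, and then the numbers $w_el_i\theta_f$ define a cycle supported on the spanning tree. The image of $\theta\mapsto(P,E)$ is therefore the hyperplane
\begin{equation}\label{eq-hyp}
\sum l_iP_i+\sum w_eE_e=t.
\end{equation}
The curves with diagram $D$ correspond to the integer points of \eqref{eq-hyp} modulo $\Phi(\ZZ^{2g-2})$. There are none unless $\delta_D|t$. If $\delta_D|t$, their number is the gcd $\kappa_D$ of the maximal minors of $\Phi$. Put $M_D=\kappa_D\prod_f[a_i|\omega_f|]$.

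Multiplying all $l_i$ and $w_e$ by $k$ multiplies $\Phi$ by $k$, so it turns $M_D(q)$ into $(k[k])^{2g-2}M_D(q^k)$. Accordingly, for a function $G(d_1,d_2;q)$ we set
\[T_kG=(k[k])^{2g-2}\,G(d_1/k,d_2/k;q^k),\]
or $0$ if $k\nmid\gcd(d_1,d_2)$. Then $T_kT_{k'}=T_{kk'}$.

\begin{proof}[Proof of Theorem \ref{thm-val} (i)]
Let $B(t)$ be the count as a function of $(d_1,d_2;q)$. Then $B(1)=\sum_{\delta_D=1}M_D$ and $B(0)=\sum_DM_D=\sum_kT_kB(1)$. For $t=1$ the class is primitive, so $B(1)=b_{g,d_1d_2}$ by Lemma \ref{lem-prod}.
\end{proof}

\subsection{Twisted counts in genus four}
Let $g=4$. If $|I|=2$, then $H_1(D)$ has rank $2$, and we write $w$ and $\nu$ in dual bases. The number $\chi(w,\nu)$ does not depend on these bases, since $\chi$ is even.

\begin{lem}\label{lem-mean}
Let $m$ divide $d_1$ and $d_2$, let $t\in\{0,m\}$, and suppose that $\delta=\delta_D$ divides $t$. The mean of $\chi(\tk)$ over the curves with diagram $D$ is $0$ if $|I|\neq2$. If $|I|=2$ it is
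\[\chi(a,l/\delta)\,\chi(w/\delta,\nu)\prod_{p|\gcd(m,\delta)}\epsilon_p,\qquad
\epsilon_p=\begin{cases}1-1/p&\text{if }t=0,\\-1/p&\text{if }t=m,\ p^2\nmid\delta,\\0&\text{if }t=m,\ p^2|\delta.\end{cases}\]
\end{lem}
\begin{proof}
Choose real lifts of the $\theta_f$. They give paths along the pearls from the marks to the half-edges, hence a splitting $H=\ZZ^I\oplus H_1(D)$. Put $z=-P\in\ZZ^I$, and let $z'\in H^1(D)$ be the class of $-E$. Then
\[\xi_x=(z,w),\qquad\xi_y=(a,0),\qquad h_1=(0,\nu),\qquad h_2=(l,z').\]
The first formula holds because $\xi_x$ has mean $0$ along the $i$-th pearl, whereas the lift of $w$ has mean $P_i$. The last holds because a loop $\gamma$ has vertical displacement $h_1(\gamma)t/d_1+h_2(\gamma)$.

Let $U=(l,w)/\delta$, a primitive vector. By \eqref{eq-hyp}, we must average $\chi(\tk)$ over the $Z=(z,z')\in(\ZZ/m)^4$ with $U\cdot Z=-t/\delta$.

\emph{The case $|I|\neq2$.} Since $w\neq0$, we have $|I|=1$ or $3$. Replace $Z$ by $uZ$ for a unit $u$. This amounts to applying the automorphism of $H/mH$ that multiplies the first summand by $u$, then dividing $\xi_y$ by $u$ and multiplying $h_2$ by $u$. So $\chi(\tk)$ is multiplied by $\chi(u)^{2-|I|}$.

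The set of $Z$ is preserved by every $u$ if $t=0$, and by every $u\equiv1\bmod\delta$ if $t=m$. By primitivity the mean is $0$, unless $\delta=t=m$. In that last case $l\equiv0$ and $w\equiv0$. One of the two wedge products in \eqref{eq-star} then vanishes modulo $m$, and $\chi(\tk)=0$.

\emph{The case $|I|=2$.} Put $f_c=(ca^\perp,\nu^\perp)$. In coordinates, \eqref{eq-star} reads
\[ca^\perp\otimes w\equiv l\otimes\nu^\perp,\qquad f_c\cdot Z\equiv0.\]
As $a\cdot l\equiv w\cdot\nu\equiv0$, the first condition means $\delta f_c\wedge U\equiv0$. By the Chinese remainder theorem the mean is a product over the prime power factors of $m$. We compute the factor for $p^\alpha$, working modulo $p^\alpha$ with the corresponding component of $\chi$.

If $p\nmid\delta$, the first condition says that $f_c=\beta U$ for some $\beta$. It implies the second, because $t/\delta\equiv0$.

If $p|\delta$, let $\zeta=\exp(2\pi\sqrt{-1}/p^\alpha)$. The proportion of $Z$ with $f_c\cdot Z=0$ is
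\[p^{-\alpha}\sum_{(r,s):\ rf_c=sU}\zeta^{-st/\delta}.\]
The terms with $p|r$ cancel in the sum over $c$, by \eqref{eq-prim}. In the others we have $f_c=\beta U$ and $s=r\beta$. For $\beta$ a unit, the sum over $r$ is a Ramanujan sum, equal to $p^\alpha\epsilon_p$.

In both cases a non-unit $\beta$ forces $p|a$, so it contributes nothing by \eqref{eq-prim}. Multiplying over $p$, we obtain $\prod\epsilon_p$ times the sum of $\chi(c)$ over the pairs of units $(c,\beta)$ modulo $m$ with $ca^\perp\equiv\beta l/\delta$ and $\nu^\perp\equiv\beta w/\delta$. This sum is $\chi(a,l/\delta)\chi(w/\delta,\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-val} (ii)]
Let $G=\sum\chi(a,l)\chi(w,\nu)M_D$, summed over the diagrams with $|I|=2$ and $\delta_D=1$. Both $G$ and the twisted counts $B^\chi(t)$ vanish unless $m$ divides $d_1$ and $d_2$. Lemma \ref{lem-mean} gives
\[B^\chi(0)=\sum_k\prod_{p|\gcd(k,m)}\Big(1-\frac1p\Big)T_kG,\qquad B^\chi(m)=\prod_{p|m}\Big(1-\frac{T_p}p\Big)G.\]
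Hence $B^\chi(0)=\sum_kT_kB^\chi(m)$. The classes that contribute on the right have divisibility exactly $m$. So it remains to show that the twisted count in type $(m,mn)$, which is $G(m,mn)$, equals $b_n^\chi$.

For $d_1=m$, the condition $\chi(w,\nu)\neq0$ forces $w$ to be primitive, so the condition $\delta_D=1$ can be dropped. Let $e_0$ be the unlabelled edge. The minor of $\Phi$ omitting the row $P_i$ is $\pm l_i\kappa_D$, by \eqref{eq-hyp}. Expanding it shows that $\kappa_D$ is $w_{e_0}$ times the product of the numbers $l_i$ at the four ends of the labelled edges.

The sum $G$ does not depend on the distinct points $x_1,\dots,x_4$, so we may average it over them. We measure lengths in units of $L$. There are $6$ choices for $I$. For a given $e_0$, the mean number of ways to label the other two edges and choose their points is twice the product of their lengths. The graph has no bridge, so it has one of two shapes.
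\begin{itemize}[label=-]
\item Two edges of weights $w_1,w_2$ go one way, and an edge of weight $w_3$ goes back. Their lengths are $\nu_1-s$, $\nu_2-s$ and $s$, with $0<s<\nu_0$. The two directions compensate for the ordering of the first two edges. Summing over $e_0$, the total of the $\kappa_D$ is
\[12\,l_1^2l_2^2\int_0^{\nu_0}(w_3\nu_1\nu_2-ms)\,ds=12\rho\,l_1^2l_2^2.\]
\item A cycle of weight $w_1$ passes through both vertices, with edges of lengths $s$ and $\nu_1-s$. One of the two vertices, which we number $1$, carries a loop of weight $w_2$ and length $\nu_2$. The total is
\[6\cdot2\cdot l_1^3l_2\int_0^{\nu_1}2w_1\nu_1\nu_2\,ds=24\,w_1\nu_1^2\nu_2\,l_1^3l_2.\]
\end{itemize}
Multiplying by $\prod_f[a_i|\omega_f|]$ gives \eqref{eq-bchi}.
\end{proof}

The next proof builds cusp forms of level one from Rankin--Cohen brackets of Eisenstein series of higher level. This is a classical device; see \cite{Ni} for a recent use of it to represent $\tau$.

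\begin{lem}\label{lem-RC}
Put $A_{ij}(n)=\sum_{\Ec(mn)}\chi(a,l)\,a_1a_2\,(a_1l_1)^i(a_2l_2)^j$. Then
\[A_{22}(n)=-A_{31}(n)=A_{22}(1)\,\tau(n).\]
\end{lem}
\begin{proof}
For $x=(v,s)\in(\ZZ/m)^2\setminus\{0\}$ let $G_x(z)=-\frac1{4\pi^2}\wp\big(\frac{vz+s}m;\ZZ+\ZZ z\big)$, and put $G_0=0$. These are modular forms of weight $2$ and level $m$, permuted by $SL_2(\ZZ)$ through its linear action on $x$. Let $y=\exp(2\pi\sqrt{-1}z/m)$ and $\zeta=\exp(2\pi\sqrt{-1}/m)$. The usual expansion of $\wp$ gives, for all $x$,
\[G_x=G_x(\infty)+\sum_\pm\ \sum_{a,l\geq1,\ l\equiv\pm v}a\,\zeta^{\pm as}y^{al}-2\sum_{a,l\geq1}a\,y^{mal},\]
with $G_x(\infty)=\frac1{12}$ when $v\neq0$.

Let $\psi(x,x')=\sum_c\bar\chi(c)\zeta^{c\,x\wedge x'}$. This kernel is $SL_2(\ZZ)$-invariant, has sum $0$ in each variable, and vanishes when $x\wedge x'=0$. With $\partial=y\frac d{dy}$, set
\[\Psi_{ij}=\sum_{x,x'}\psi(x,x')\,\partial^iG_x\,\partial^jG_{x'}.\]
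For $i,j\geq1$, summing over the second coordinates of $x$ and $x'$ imposes $a\equiv\pm c\,l^\perp$. So the coefficient of $y^{mn}$ in $\Psi_{ij}$ is $4m^2A_{ij}(n)$.

The form $\Psi_{00}$ has weight $4$ and level one. Its constant term vanishes by the properties of $\psi$, so $\Psi_{00}=0$. Suppose that $\Psi_{ij}=0$ whenever $i+j=r-1$. Differentiating gives $\Psi_{i,r-i}=(-1)^i\Psi_{0r}$. The Rankin--Cohen bracket
\[[f,f']_r=\sum_i(-1)^i\binom{r+1}i\binom{r+1}{r-i}\partial^if\,\partial^{r-i}f'\]
is $SL_2(\RR)$-equivariant from weights $(2,2)$ to weight $4+2r$ \cite{Z}. So $\sum\psi(x,x')[G_x,G_{x'}]_r$, which is a positive multiple of $\Psi_{0r}$, is a cusp form of level one and weight $4+2r$. It vanishes for $r=1,2,3$. For $r=4$ we find that $\Psi_{22}=-\Psi_{31}$ is a multiple of $\sum\tau(n)y^{mn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tau}]
At $q=1$, formula \eqref{eq-bchi} becomes
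\begin{equation}\label{eq-XY}
b^\chi_n(1)=12XA_{22}(n)+24YA_{31}(n),
\end{equation}
where $X=\sum_{\Ec(m)}\chi(w,\nu)\rho\,(w_1w_2w_3)^2$ and $Y=\sum_{\Ec(m)}\chi(w,\nu)w_1^5w_2^2\nu_1^2\nu_2$. Lemma \ref{lem-RC} gives $b_n^\chi(1)=b_1^\chi(1)\tau(n)$.

Let a hat denote multiplication by $(q^{1/2}-q^{-1/2})^6$. In $\hat b_n^\chi$, the two terms of \eqref{eq-bchi} have integer exponents and degrees $(a_1+a_2)w_3$ and $(a_1+a_2)w_3-a_2w_2$. These are at most $m^2n-m$ unless $l=\nu=(1,1)$. In that case $\rho=m/2$ and the character factor is $\bar\chi(a_2w_2)$. The first terms then give
\[6m\,q^{m^2n}\sum_{a,w}\bar\chi(a_2w_2)\prod_{r,s}(1-q^{-a_rw_s})=-24m\,q^{m^2n-1}+\text{lower terms}.\]
The second terms reach the degree $m^2n-1$ only for $a_2=w_2=1$, with coefficient $24(m-1)$. So $\hat b_n^\chi$ has leading term $-24q^{m^2n-1}$. This completes (i).

Let $m|d$, and apply hats to Theorem \ref{thm-val} (ii) and (iii). By induction, $\hat F^\chi_{C'}$ is a Laurent polynomial in $q$ of degree at most $|C'|$. The terms with $k>1$ or $j>1$ only involve powers of $q^k$ or $q^j$, and $k,j$ divide $|C|$. The terms with $i>1$ have degree at most $|C|/2$. None of them contains $q^{|C|-1}$, so this monomial has coefficient $-24$ in every $\hat F_C^\chi$. Now (ii) follows from Theorem \ref{thm-val} (iv) and the orthogonality of characters.
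\end{proof}

\subsection{The count of trivalent curves}
We prove Theorem \ref{thm-simple}. Dividing the slopes by $k$, we may assume that $k=1$ and $e=d$. Put $C_0=C/d$.

Call a branch \emph{persistent} if its class is proportional to $C$, and a hinge persistent if its branches are. By \eqref{eq-Q} applied to a branch, the class of a persistent branch is a positive multiple of $C_0$, and on a generic torus every branch is persistent. Let $W(S,\P)$ be the refined count of the solutions of gcd $1$ without persistent hinge. On generic tori it equals $BG_{g,C,1}$.

By \eqref{eq-branch}, a persistent hinge of a solution survives every small change of $(S,\P)$. So $W$ is locally constant on the set of pairs with $\P$ generic for $S$. If $W$ is independent of $\P$ on each generic torus, it is therefore constant on all these pairs, because generic tori are dense in the connected set $\Sc_C$. It remains to decide when $W$ is constant.

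\subsubsection{The invariant cases}
By Theorem \ref{thm-val} (i), a quasi-simple curve of class $C'$ has genus between $2$ and $|C'|+1$. A persistent hinge splits a solution into two such curves, of classes $d'C_0$ and $(d-d')C_0$. So it can only occur if $d\geq2$ and $4\le g\le((d-1)^2+1)n+2$. Outside this range Theorem \ref{thm-inv} shows that $W$ is constant.

Let $(d,n)=(2,1)$ and $g=4$, on a generic torus. The two branches of a hinge are theta graphs whose slopes generate $N$. For each of them \eqref{eq-Q} is Selling's decomposition of $Q_S/2$, which is unique \cite{CS}, so they have the same slopes. They thus meet in $C_0\cdot C_0=2$ points of multiplicity $1$. The solutions with a hinge contribute $3\cdot b_{2,1}^2\cdot2=24$, and $W$ is constant.

\subsubsection{The case $d=2$ and $n+4\le g\le2n+2$}\label{sec-deg}
Let $R$ be the refined count of solutions with a persistent hinge. They have gcd $1$, so $W+R$ is constant. Put $a_0=2n-g+3$. In $\RR^2/\ZZ^2$, such a solution consists of two curves as in Lemma \ref{lem-prod}, with $g-2$ loops in total. Hence $\sum(a_i-1)\le a_0-1$. The hinge joining them contributes one more factor $[a_i]^2$, so $\deg R\le2a_0-2$.

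Now take $S\lambda_1=(1,n\varepsilon)$ and $S\lambda_2=(\varepsilon,1)$, with $\varepsilon>0$ small. Choose weights $a_i$ with sum $n$ and intervals $[x_i,x_i+\varepsilon]\subset(0,1)$ with distinct endpoints. Draw the graph of a function with derivative $\sum a_i\mathbf 1_{[x_i,x_i+\varepsilon]}$. From its point over $x_i+\varepsilon$, draw a vertical edge of weight $a_i$ up to the translate by $S\lambda_2$ of its point over $x_i$. This is a trivalent curve of class $C_0$ and multiplicity $\prod[a_i]^2$.

Take one such curve with $g-n-2\geq2$ weights $a_0,1,\dots,1$, where only the first two intervals overlap. It has an edge of slope $(1,a_0+1)$. Take a second one with $n$ weights equal to $1$, and translate it so that one of its horizontal edges crosses that edge. Joining the curves there gives a quasi-simple curve of genus $g$ and multiplicity $[a_0]^2[a_0+1]^2$, which has degree $2a_0-1$. Multiplicities have non-negative coefficients, so $R$ and $W$ are not constant.

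\subsubsection{The remaining cases}
We are left with $d\geq3$, and with $d=2$, $n\geq2$, $4\le g\le n+3$. Call a curve \emph{special} if it has gcd $1$ and
\begin{itemize}[label=-]
\item one vertex has three branches, with pairwise non-parallel slopes $\pm u,\pm v,\pm w$, and only the third branch is persistent;
\item all other vertices are trivalent or non-persistent hinges.
\end{itemize}
The next two lemmas finish the proof.

\begin{lem}
If some $S_0\in\Sc_C$ contains a special curve of genus $g$ and class $C$, then $W$ is not constant, even at $q=1$.
\end{lem}
\begin{proof}
The curve moves in dimension $g-1$. So after marking and deforming it, it is central for some subgeneric $\P_0$. Put $q=1$. Near $(S_0,\P_0)$, the function $W$ is a sum of contributions of central curves of gcd $1$. We must show that their variations do not cancel.

Curves of kind (b) contribute constants. A curve of kind (a) contributes $\prod_V(\theta_{\Delta_V}-R_V)$, where $R_V$ counts the local curves at $V$ that create a persistent hinge. Since $\dim T\geq g-1$, all vertices have excess at most $1$, and $T_V=T$ for those of excess $1$.

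Suppose that $R_V$ is not constant. Then $V$ has excess $1$ and a persistent branch. So its branches have slopes $(a,b,c),\pm w$, where $a,b,c$ span $N_\RR$, or $\pm u,\pm v,\pm w$. The plane of families $(v_e\wedge\eta)$ surjects onto the families with sum zero on any one branch. Hence the equation of $T_V$ is non-zero on the cycles of at least two branches. Another vertex $V'$ lies in only one branch, so some cycle belongs to $T_{V'}$ and not to $T_V$. Thus $V'$ has excess $0$. The contribution is therefore $\theta_{\Delta_V}-R_V$ times a non-negative constant, which is positive for a special curve.

Let $\epsilon_1$ be a generic variation of $\P$ alone, and $\epsilon_2$ a generic variation of $(S,\P)$. Variations of $\P$ change the moments by arbitrary elements of $H_\RR$, so $\epsilon_1$ violates the equation of each $T_V$ of excess $1$. Each $R_V$ is a piecewise constant function of the variation, invariant under positive scaling. For such a function $f$, define
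\[J(f)=\sum_\pm\sum_{s\in\RR}s\cdot\big(\text{jump at $s$ of }s\mapsto f(s\epsilon_1\pm\epsilon_2)\big).\]
This is linear in $f$. It vanishes on constants, and on functions of the sign of a single linear form that is non-zero on $\epsilon_1$.

If all branches at $V$ are persistent, \eqref{eq-branch} shows that the moments at $V$ depend on one linear parameter modulo translations. So $J(R_V)=0$.

Otherwise the slopes are $\pm u,\pm v,\pm w$, and only the third branch is persistent. The local curves counted by $R_V$ consist of the local curve $\Upsilon$ of the cross $\pm u,\pm v$, joined to a line of slope $w$ at an intersection point $x$. So $R_V=(u\wedge v)^2\sum_xm_x^2$. By \eqref{eq-branch}, on the two lines $s\epsilon_1\pm\epsilon_2$ the curve $\Upsilon$ takes its two trivalent shapes, with bounded edges of equal length. As $s$ varies, the line moves relative to $\Upsilon$ at the same non-zero speed in both cases.

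Let $\alpha\geq\beta$ be the numbers $|w\wedge u|$ and $|w\wedge v|$. Then $\sum m_x^2=\alpha^2+\beta^2$, unless the line meets the bounded edge. For one shape this happens on an interval of length proportional to $\alpha+\beta$, where the sum is $(\alpha+\beta)^2$. For the other the length is proportional to $\alpha-\beta$, and the sum is $(\alpha-\beta)^2+2\beta^2$. So $-J(R_V)$ is a positive multiple of
\[2\alpha\beta(\alpha+\beta)-2\beta(\alpha-\beta)^2=2\beta^2(3\alpha-\beta).\]
This is non-negative, and positive for a special curve. Hence $J(W)>0$.
\end{proof}

\begin{lem}
In the remaining cases, some torus contains a special curve of genus $g$ and class $C$.
\end{lem}
\begin{proof}
Put $d'=d-1$ and $u=(1,0)$. Put $v=(0,n)$ if $d\geq3$, and $v=(1,n)$ if $d=2$. Take $C_0=\lambda_1\otimes u+\lambda_2\otimes v$, with $S_0\lambda_1=u$ and $S_0\lambda_2=v$.

We first choose a curve $\Gamma_1$ of class $C_0$ and genus $g_1$. For $d\geq3$ and $2\le g_1\le n+1$, it is a horizontal circle together with $g_1-1$ vertical circles whose weights add up to $n$. For $d=2$ it is the union of two circles of slopes $u$ and $v$, and $g_1=2$.

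It suffices to find, for each $2\le g_2\le d'^2n+1$, a quasi-simple curve $\Gamma_2$ of genus $g_2$ and class $d'C_0$, without persistent hinge, with an edge parallel to neither $u$ nor $v$. Indeed, joining an interior point of this edge to a hinge of $\Gamma_1$ gives a special curve, and $g_1+g_2$ takes all the required values.

We use tropical theta functions \cite{MZ}. Let $N_0=d'(\ZZ u+\ZZ v)$, of index $d'^2n$ in $N$. Let $\Xi\subset N$ be a union of $r$ cosets of $N_0$, and let $\psi$ be a small $N_0$-periodic function on $\Xi$. With $\varphi(\alpha u+\beta v)=n(\alpha^2+\beta^2)/(2d')$, put
\[\Theta(y)=\max_{x\in\Xi}\big(x\wedge y-\varphi(x)-\psi(x)\big).\]
Translating $y$ by $u$ or $v$ shifts the maximizing $x$ by $-d'v$ or $d'u$. So the corner locus of $\Theta$ is an embedded curve of class $d'C_0$. Its slopes generate the same lattice as $\Xi-\Xi$. Its complement consists of $r$ discs, which are perturbed Voronoi cells, so its genus is $r+1$. Translations and $\psi$ modulo constants give $r+1$ independent parameters. By Proposition \ref{prop-dim}, the curve is quasi-simple for a suitable $\psi$.

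It has no persistent hinge. Otherwise the cycles of each branch would span a sublattice of rank $2$ in $\Lambda$. A non-contractible cycle of one branch avoiding the hinge would then meet the other branch, contradicting injectivity.

For $g_2\geq3$, take $r=g_2-1$ and let $\Xi$ contain $0$ and $(1,1)$. Suppose that all edges are parallel to $u$ or $v$. If $d=2$, the slopes lie in $\ZZ u+\ZZ v$. If $d\geq3$, the curve is a union of horizontal and vertical circles, and every crossing is a hinge. One of the two families is then a single circle, whose weight is divisible by $d'\geq2$. In both cases the slopes do not generate a lattice containing $(1,1)$, a contradiction.

For $g_2=2$, take $\Xi=N_0+\ZZ(1,1)$ and $\psi=0$. The curve is invariant under a group of $r$ translations, and the quotient has genus $2$. Multiplication by $r$ maps the quotient back to our torus, with the same slopes and, by \eqref{eq-Q}, with class $d'C_0$. It is a theta graph or a union of two circles, so it has no persistent hinge. Its slopes generate $\Xi$, which is not generated by vectors parallel to $u$ or $v$.
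\end{proof}

\section{Examples}

\begin{expl}
Let $C$ have type $(2,4)$ and let $g=6$. In $\RR^2/\ZZ^2$, a solution with a persistent hinge consists of two curves of genus $3$. There are $10$ ways to share the points, $3$ curves through each triple, and $4$ intersection points. So on nearby generic tori, $BG_{6,C,1}=b_{6,8}-360$ for some configurations. By Section \ref{sec-deg}, some of these tori also carry configurations for which $b_{6,8}-BG_{6,C,1}$ has positive degree in $q$.
\end{expl}

\begin{expl}
Let $\chi$ be the Legendre symbol modulo $5$. Up to exchanging the indices, $\Ec(5)$ has seven elements. The table gives their contributions to the sums in \eqref{eq-XY}, with both orders added, before multiplication by $\chi$.
\[\begin{array}{c|c|rrr}
(a_1,l_1;a_2,l_2)\text{ or }(w_1,\nu_1;w_2,\nu_2)&\chi&A_{22}(1)&X&Y\\\hline
(1,1;1,4)&+&32&44&20\\
(1,1;2,2)&-&64&252&136\\
(1,1;4,1)&+&128&2000&1040\\
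(1,2;1,3)&-&72&112&30\\
(1,2;3,1)&+&216&1584&522\\
(2,1;1,3)&+&144&468&132\\
(2,1;3,1)&-&432&4500&1260\\\hline
\text{signed sum}&&-48&-768&288
\end{array}\]
Hence the signed count of genus $4$ curves of type $(5,5n)$ through $4$ points is
\[b_n^\chi(1)=48\,(12\cdot768+24\cdot288)\,\tau(n)=774144\,\tau(n).\]
For $n=1$ we have $b_{4,25}(1)=459262080$ and $b_{4,5}(1)=576$, so that
\[F_{4,C}(1)=459262080-6(5^3+5^6)\cdot576=404830080.\]
The two full types therefore have invariants
\[B_{\pm1}(1)=202802112,\qquad B_{\pm2}(1)=202027968.\]
\end{expl}

\end{document}
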